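\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\kk}{\mathbf k}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[The Logarithmic $A$-Discriminant and the Secondary Polytope]
{The Logarithmic $A$-Discriminant \\ and the Secondary Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The logarithmic $A$-discriminant vanishes when two solutions of the
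likelihood equations of a scaled toric variety collide. We determine its
bidegree for toric varieties with arbitrary singularities, answering a
question of Goertz, Sturmfels and Telen. Its Newton polytope in the
scaling parameters is an explicit Minkowski sum of Newton polytopes of
face discriminants. That polytope has one vertex for each regular
triangulation, and the coefficient at each vertex is a product of linear
forms. For hypersimplices we obtain the bidegree in closed form.
\end{abstract}
\maketitle

\section{Introduction}

This article contains three results on the logarithmic $A$-discriminant:
\begin{itemize}
\item a formula for its bidegree that requires no smoothness or normality,
\item a description of its Newton polytope and of all its extreme terms,
\item a product formula that relates it to the discriminants of all faces.
\end{itemize}

\smallskip

The square shows the pattern. Let $f=z_{00}+z_{10}x_1+z_{01}x_2+z_{11}x_1x_2$.
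The function $u_0\log f-u_1\log x_1-u_2\log x_2$ has two critical points.
With $\alpha=z_{00}z_{11}$ and $\beta=z_{01}z_{10}$, they collide on the zero set of
\[
\Lambda=(u_1-u_2)^2\alpha^2+2(u_0u_1+u_0u_2-u_1^2-u_2^2)\,\alpha\beta+(u_0-u_1-u_2)^2\beta^2 .
\]
As a polynomial in $z$, this has the Newton polytope of the squared
determinant $(\alpha-\beta)^2$. Its two extreme coefficients are the squared
equations of the two diagonals, one for each triangulation of the square.

In general, let $d\geq1$, and let $A$ be a matrix with distinct columns
$a_1,\dots,a_n$ that generate $\ZZ^{d+1}$ and have first coordinate $1$.
Their convex hull is a $d$-polytope $P$ of normalized volume $V$. They define
a toric variety $X_A\subset\PP^{n-1}$ of degree $V$. For $z\in(\CC^*)^n$ and
$u=(u_0,\dots,u_d)\in\CC^{d+1}$, the {\em likelihood equations} in
$y\in T=(\CC^*)^{d+1}$ are
\begin{equation}\label{lik}
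\sum_{i=1}^n p_i\,a_i\,=\,u,\qquad\text{where } p_i=z_i\,y^{a_i}.
\end{equation}
Their Jacobian matrix in logarithmic coordinates, and its determinant, are
\[
M(p)=\sum_{i=1}^n p_i\,a_ia_i^{\top},\qquad H(p)=\det M(p).
\]
Write $y=(y_0,x)$ and $\sum z_iy^{a_i}=y_0f(x)$. For $u_0\neq0$, the solutions of
(\ref{lik}) correspond to the critical points of $u_0\log f-\sum_{j\geq1}u_j\log x_j$.
By taking a Schur complement one sees that a critical point is degenerate
exactly when $H(p)=0$. Let $\nabla$ be the closure of the set of pairs $(z,u)$ that
admit a solution with $H(p)=0$. The {\em logarithmic $A$-discriminant}
$\Lambda_A(z,u)$ is the reduced equation of $\nabla$.

We assume that the matroid of $A$ is connected. Nothing is lost by this.
In the general case $\ZZ^{d+1}$ is the direct sum of the lattices generated by the
components, and (\ref{lik}) splits into independent systems, one per component.
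Under our assumption $\Lambda_A$ is irreducible. It is homogeneous of some degree $b$
in $z$ and of some degree $h$ in $u$.

This polynomial was introduced by Goertz, Sturmfels and Telen \cite{GST}.
An analogue for hyperplane arrangements appears in \cite{KKT}.
It is shown in \cite{GST} that the bidegree is $(dh,h)$ when $X_A$ is smooth,
where $h$ is the degree of the Hurwitz form \cite{Stu} of $X_A$. For singular
$X_A$ that paper gives the inequality $b\leq dh$, and numerical evidence that it is
strict for hypersimplices. Its authors ask in \cite[\S8]{GST} for a formula for $b$
in terms of $h$, the degrees of the face discriminants, and the local
multiplicities of $X_A$. We answer this question.

We identify a face $F$ of $P$ with the set of indices $i$ such that $a_i\in F$.
Faces are nonempty, and $P$ counts as a face.
Let $\Delta_F$ be the discriminant of $F$, and let $m_F$ be the multiplicity of
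$X_A$ along the orbit of $F$. Both are reviewed in Section~2. The letter $G$ always
denotes a facet. Let $\ell_G$ be its primitive inner normal, and let $\kappa_G$ be the
least positive value of $\ell_G(a_i)$. Volumes are normalized with respect to the
lattices induced by $\ZZ^{d+1}$.

\begin{theorem}\label{thm:degree}
The bidegree $(b,h)$ of $\Lambda_A$ is given by
\[
b=\sum_F \dim F\cdot m_F\cdot\deg\Delta_F,\qquad
h=(d+1)V-\sum_G\kappa_G\Vol(G).
\]
\end{theorem}

The new statement is the formula for $b$. The formula for $h$ comes out of the
same proof. To compare the two numbers, let $m_{G,F}$ be the multiplicity of the toric
variety of $G$ along the orbit of $F$, and set
\[
\varepsilon_F\,=\,(d-\dim F)\,m_F-\sum_{G\supseteq F}m_G\,m_{G,F}.
\]

\begin{theorem}\label{thm:defect}
Every $\varepsilon_F$ is nonnegative, and
\[
b\,=\,dh-\sum_F\varepsilon_F\deg\Delta_F .
\]
If $X_A$ is normal, then $b=dh$ holds if and only if $X_A$ is smooth.
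\end{theorem}

Both formulas for $b$ reflect an identity of polytopes. We write
$\N(\,\cdot\,)$ for the Newton polytope with respect to $z$, regarding
polynomials in $u$ as coefficients.

\begin{theorem}\label{thm:polytope}
The Newton polytope of $\Lambda_A$ is the Minkowski sum
\[
\N(\Lambda_A)\,=\,\sum_F\dim F\cdot m_F\cdot\N(\Delta_F).
\]
It has the same normal fan as the secondary polytope of $A$. In particular, its
vertices correspond bijectively to the regular triangulations of $A$.
\end{theorem}

Section~2 recalls the principal $A$-determinant and works out the octahedron.
In Section~3 we multiply $H(p)$ over all solutions of (\ref{lik}), and we show that
$\Lambda_A$ occurs exactly once in this product. Section~4 finds the
other factors. Section~5 degenerates the product along a triangulation, which yields
the product formula and Theorems \ref{thm:degree} and~\ref{thm:polytope}.
Section~6 proves Theorem~\ref{thm:defect} and treats the hypersimplices.

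\section{The principal determinant and the octahedron}

We need the following material from Gel'fand, Kapranov and Zelevinsky \cite{GKZ}.
For a face $F$ of positive dimension, let $\nabla_F\subset\CC^F$ be the closure of the
set of points $(\pi_iy^{-a_i})_{i\in F}$, where $y\in T$ and
\begin{equation}\label{kernel}
\pi\in(\CC^*)^F,\qquad \sum_{i\in F}\pi_i\,a_i=0 .
\end{equation}
It is irreducible or empty. If it is a hypersurface, then $\Delta_F$ is its
irreducible equation. Otherwise $\Delta_F=1$. For a vertex $F=\{i\}$ we put $\Delta_F=z_i$.

Let $R_A$ be the Chow form of $X_A$. This is a polynomial in $d+1$ linear forms which vanishes
when they have a common zero on $X_A$. The {\em principal $A$-determinant} is
\[
E_A(z)=R_A(f_0,\dots,f_d),\qquad\text{where } f_j(q)=\sum_i a_{ji}z_iq_i
\]
and $a_{ji}$ is the $j$th coordinate of $a_i$. Its role in likelihood geometry
is explained in \cite{ABB}. By \cite[Ch.~10, Theorems 1.2 and 1.4]{GKZ},
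\begin{equation}\label{gkz}
E_A={\rm const}\cdot\prod_F\Delta_F^{\,m_F}
\qquad\text{and}\qquad \N(E_A)=\Sigma(A).
\end{equation}
Here $\Sigma(A)$ is the {\em secondary polytope}. Its vertices are the
{\em GKZ vectors} $\varphi_\T$ of the regular triangulations $\T$. The $i$th
coordinate of $\varphi_\T$ is the total volume of the simplices of $\T$ that have $a_i$
as a vertex. The degree of $E_A$ is $(d+1)V$.

The multiplicities are given by \cite[Ch.~5, Theorem 3.16]{GKZ}. We have $m_P=1$.
For a proper face $F$, let $\ZZ F$ and $\RR F$ be the lattice and the vector space
spanned by its columns. Put $L_F=\RR F\cap\ZZ^{d+1}$ and $i_F=[L_F:\ZZ F]$.
Let $\bar a_i$ be the image of $a_i$ in $\RR^{d+1}/\RR F$. Let $K$ be the cone spanned by
these images, let $K_+={\rm conv}\{\bar a_i:i\notin F\}+K$, and let $K_-$ be the closure of
$K\setminus K_+$. Then
\begin{equation}\label{mult}
m_F\,=\,i_F\cdot\Vol(K_-).
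\end{equation}
For a facet this says $m_G=i_G\kappa_G$.

\smallskip

The octahedron is the smallest hypersimplex whose toric variety is singular.
We label its vertices by $1^\pm,2^\pm,3^\pm$ and put $c_j=z_j^+z_j^-$.
Here $d=3$ and $V=4$. The edges and triangles have trivial discriminants, and each vertex
has multiplicity two. Thus
\[
E_A=(c_1c_2c_3)^2\,\Delta_P,\qquad
\Delta_P=c_1^2+c_2^2+c_3^2-2c_1c_2-2c_1c_3-2c_2c_3 .
\]
After a linear change of $u$, the equations (\ref{lik}) say that $p_j^+-p_j^-=u_j$,
that the sums $s_j=p_j^++p_j^-$ add up to $u_0$, and that
\[
(s_1^2-u_1^2:s_2^2-u_2^2:s_3^2-u_3^2)\,=\,(c_1:c_2:c_3).
\]
For generic $u$ this is a map $\PP^2\to\PP^2$ given by three conics. It ramifies
along a cubic, and the branch curve is a sextic in $c$. Hence $b=12=3\deg\Delta_P$,
as Theorem~\ref{thm:degree} asserts.

We also find $h=16-8=8$, so the bound $dh=24$ is twice too large. Each of the six
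vertices has $\varepsilon_F=3\cdot2-4=2$, which accounts for the difference.
The Newton polytope is the triangle of $c_1^6,c_2^6,c_3^6$. Its vertices correspond
to the three triangulations, one around each diagonal. We shall see in
Corollary~\ref{cor:extreme} that the coefficient of $c_1^6$ is a constant times $(u_2u_3)^4$.

\section{The product of the Hessians}

The discriminant of a monic polynomial in one variable is, up to sign, the product of
the values of its derivative at the roots. We follow this classical recipe and define
\begin{equation}\label{norm}
N(z,u)\,=\prod_{y\ \text{solves (\ref{lik})}}H(p).
\end{equation}
Consider the map
\[
\Phi:(\CC^*)^n\times T\to(\CC^*)^n\times\CC^{d+1},\qquad
(z,y)\mapsto\Bigl(z,\ \sum_i z_iy^{a_i}a_i\Bigr).
\]
Let $U$ be the open subset of the target on which $E_A(z)$ and all $\ell_G(u)$ are nonzero.

\begin{lemma}\label{lem:finite}
The map $\Phi^{-1}(U)\to U$ is finite of degree $V$. Hence $N$ is a regular function on $U$.
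It is homogeneous of degree $0$ in $z$ and of degree $(d+1)V$ in $u$.
\end{lemma}

\begin{proof}
Let $Y\subset\CC^n$ be the affine cone over $X_A$. The map $y\mapsto(y^{a_i})$ identifies
$T$ with $Y\cap(\CC^*)^n$. The support of any other nonzero point of $Y$ is a proper face.
Where $E_A(z)\neq0$, the forms $f_0,\dots,f_d$ have no common zero on $X_A$. Over
that set, the map $(z,q)\mapsto(z,f_0(q),\dots,f_d(q))$ with $q\in Y$ is therefore finite
of degree $\deg X_A=V$. It sends $Y\setminus T$ into the hyperplanes $\ell_G(u)=0$.
This proves the first claim. The function $N$ is the norm of $H(p)$ under this finite map.
Rescaling $z$ leaves the vectors $p$ unchanged, and rescaling $u$ rescales them.
\end{proof}

This proof does not use connectedness. If the columns generate only a sublattice of
finite index, then the number of solutions and the normalized volume are both multiplied by
that index. So the generic number of solutions is always the normalized volume.

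\begin{proposition}\label{prop:simple}
The variety $\nabla$ is an irreducible hypersurface that meets $U$.
The divisor of $N$ on $U$ is $\nabla\cap U$, with multiplicity one.
\end{proposition}

\begin{proof}
By the Cauchy--Binet formula, $H(p)=\sum_B\det(A_B)^2\prod_{i\in B}p_i$, where $B$ runs
over the bases of $A$. Every variable occurs, and it occurs with degree one. A factorization of $H$
would split the variables into two disjoint sets and the matroid into a direct sum.
So $H$ is irreducible. Since $(z,y)\mapsto(p,y)$ is an automorphism of $(\CC^*)^n\times T$,
the equation $H(p)=0$ defines a reduced irreducible hypersurface $Z$ in that torus.
By definition, $\nabla$ is the closure of $\Phi(Z)$.

We claim that $Z$ meets $\Phi^{-1}(U)$. The linear forms $\sum_i p_i\ell_G(a_i)$ do not vanish on
$Z$, because $H$ has degree at least two. Each factor of $E_A$ is homogeneous for the grading
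$\deg z_i=a_i$. If $E_A$ vanished on $Z$, then $H$ would be one of these factors. But $A$ has two
bases that differ in a single element, and their monomials have different degrees. This proves
the claim. By Lemma~\ref{lem:finite}, $\nabla$ is an irreducible hypersurface meeting $U$.

The divisor of a norm is the push-forward of the divisor \cite[Proposition 1.4]{Ful}.
So it remains to show that a generic point $(z,u)$ of $\nabla$ has only one preimage in $Z$.
By finiteness, every such preimage is a generic point of $Z$. There all partial derivatives
\[
\partial H/\partial p_i\,=\,a_i^\top\,{\rm adj}(M(p))\,a_i
\]
are nonzero. Hence the kernel of $M(p)$ is spanned by one vector $v$, and $\ip{v}{a_i}\neq0$
for all $i$. The image of $d\Phi$ at this point is the hyperplane
\[
\ip{v}{du}\,=\,\sum_i\ip{v}{a_i}\,p_i\,\frac{dz_i}{z_i}.
\]
By generic smoothness it contains the tangent space of $\nabla$, so it equals that tangent space.
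The tangent space thus determines $v$ up to scale, and then it determines every $p_i$.
Finally, $p$ and $z$ determine $y$, because the $a_i$ generate $\ZZ^{d+1}$.
\end{proof}

We shall use the analogous facts for the face discriminants. They are standard consequences of
the Horn--Kapranov uniformization \cite{Kap}, and we include the short argument.

\begin{lemma}\label{lem:face}
Let $F$ be a face of dimension $k\geq1$. Then $\nabla_F\neq\CC^F$. Suppose that $\Delta_F\neq1$,
and let $z$ be a generic point of $\nabla_F$. Whenever $z_i=\pi_iy^{-a_i}$ with $\pi$ as in
{\rm(\ref{kernel})}, the vector $\pi$ is proportional to $(z_i\,\partial\Delta_F/\partial z_i)_{i\in F}$,
and the matrix $\sum_{i\in F}\pi_ia_ia_i^\top$ has rank $k$.
\end{lemma}

\begin{proof}
In logarithmic coordinates, the differential of the parametrization of $\nabla_F$ is
$(\dot\pi,\xi)\mapsto(\dot\pi_i/\pi_i-\ip{\xi}{a_i})_{i\in F}$, where $\sum\dot\pi_ia_i=0$.
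Its image is the sum of two spaces, of dimensions $|F|-k-1$ and $k+1$. Their intersection has
dimension $k+1-\rho$, where $\rho$ is the rank of the matrix in the statement. So the image has
codimension $k+1-\rho$. The image is orthogonal to $\pi$, which gives the first claim.
Over a generic point of a hypersurface $\nabla_F$, Sard's theorem shows that the image is the whole
tangent hyperplane. This gives the other two claims.
\end{proof}

In particular, a nonconstant $\Delta_F$ involves exactly the variables $z_i$ with $i\in F$.
Different faces therefore give different factors in (\ref{gkz}). The units on $U$ are
constants times products of integer powers of the $z_i$, the $\Delta_F$ and the $\ell_G(u)$.
Proposition~\ref{prop:simple} now shows that, after scaling $\Lambda_A$ by a constant,
\begin{equation}\label{ansatz}
N\,=\,z^\gamma\cdot\Lambda_A\cdot\prod_G\ell_G(u)^{k_G}\cdot\prod_{\dim F\geq1}\Delta_F^{-e_F}
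\end{equation}
for some $\gamma\in\ZZ^n$ and some integers $k_G$ and $e_F$.

\section{Solutions that leave the torus}

In this section we compute the exponents $e_F$ and $k_G$. Both computations use the following setting.
Let $t$ be one of the irreducible polynomials $\Delta_F$ with $\dim F\geq1$, or one of the forms
$\ell_G(u)$. Extend the order of vanishing along $t=0$ to a valuation $\val$ on an algebraic closure
$\KK$ of $\CC(z,u)$, and fix compatible rational powers of $t$. The residue field $\kk$ is an algebraic
closure of the function field of the hypersurface $t=0$. We keep the letters $z_i$ and $u_j$ for their
residues. The $z_i$ and $u_0$ are units.

The system (\ref{lik}) has $V$ solutions $y$ over $\KK$. For one of them, let $w\in\QQ^{d+1}$ be its
vector of valuations, and let $\eta\in(\kk^*)^{d+1}$ be its vector of leading coefficients. Then
$\val p_i=\ip{w}{a_i}$, and the leading coefficient of $p_i$ is $\pi_i=z_i\eta^{a_i}\neq0$. Put
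\[
s(y)\,=\,-\min_i\val p_i .
\]
This is nonnegative, since $\sum p_i=u_0$. Every derivation $\partial$ of the function field extends to
$\kk$, and we have
\begin{equation}\label{der}
\partial\pi_i\,=\,\pi_i\Bigl(\frac{\partial z_i}{z_i}+\ip{\xi}{a_i}\Bigr),
\qquad\text{where }\xi_j=\frac{\partial\eta_j}{\eta_j}.
\end{equation}
We regard $M=M(p)$ as a symmetric bilinear form on covectors. The covector $e=(1,0,\dots,0)$ takes
the value $1$ on every column. So (\ref{lik}) says that $M(e,\beta)=\ip{\beta}{u}$ for all $\beta$.

\begin{proposition}\label{prop:pole}
Let $F$ be a face of dimension $k\geq1$ with $\Delta_F\neq1$, and take $t=\Delta_F$. Then
every solution satisfies $\val H(p)=-k\,s(y)$, and $\sum_ys(y)=m_F$. Consequently $e_F=k\,m_F$.
\end{proposition}

\begin{proof}
In $\kk$, the $u_j$ and the $z_i$ with $i\notin F$ are algebraically independent over the field generated by
the $z_i$ with $i\in F$. We may therefore differentiate with respect to them. Fix a solution and write $s=s(y)$.

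\smallskip
\noindent{\bf Step 1: Bounded solutions.}
Suppose that $s=0$. Reducing (\ref{lik}) gives $\sum\pi_ia_i=u$, where the sum is over all $i$ with
$\val p_i=0$. Apply $\partial/\partial u_j$. By (\ref{der}), the $j$th unit vector lies in the image of the
reduction of $M$. This holds for all $j$, so $\val H(p)=0$.

\smallskip
\noindent{\bf Step 2: The largest coordinates.}
Suppose that $s>0$. The indices with $\val p_i=-s$ form a face $F'$, and $\sum_{i\in F'}\pi_ia_i=0$.
So $F'$ is not a vertex, and the generic point of the hypersurface $\Delta_F=0$ projects into $\nabla_{F'}$.
By Lemma~\ref{lem:face} and the remark after it, this forces $F'=F$.

The same lemma shows that the ratios $\pi_i/\pi_j$ for $i,j\in F$ are rational functions of $(z_i)_{i\in F}$.
Let $W$ be the space of covectors that vanish on $F$. It has dimension $d-k$ and a rational basis.
For each of our derivations, (\ref{der}) shows that $\ip{\xi}{a_i}$ is constant on $F$. That is,
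\begin{equation}\label{xi}
\xi=ce+\xi',\qquad\text{with } c\in\kk \text{ and } \xi'\in W .
\end{equation}

\smallskip
\noindent{\bf Step 3: The other coordinates are bounded.}
Suppose that $s>0$ and $F\neq P$. The rational covector $\omega=e+w/s$ lies in $W$. It is positive on
the columns outside $F$, and $\val p_i=s(\ip{\omega}{a_i}-1)$. Let $\mu>0$ be its least value on those
columns, and let $S$ be the set of indices where this value is attained. For $\beta\in W$ we have
\begin{equation}\label{quot}
\sum_{i\notin F}p_i\ip{\beta}{a_i}\,=\,\ip{\beta}{u}.
\end{equation}
For $\beta=\omega$ the right side is a unit. Hence $\mu\leq1$.

Assume that $\mu<1$. Then $\sum_{i\in S}\pi_i\ip{\beta}{a_i}=0$ for all $\beta\in W$. Taking $\beta=\omega$
gives $\sum_{i\in S}\pi_i=0$. We apply $z_j\,\partial/\partial z_j$ to this equation, for some $j\in S$.
By (\ref{der}) and (\ref{xi}),
\[
0\,=\,\pi_j+c\sum_{i\in S}\pi_i+\sum_{i\in S}\pi_i\ip{\xi'}{a_i}\,=\,\pi_j .
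\]
This is a contradiction. So $\mu=1$. Thus $\val p_i\geq0$ for all $i\notin F$, with equality exactly on $S$.

\smallskip
\noindent{\bf Step 4: The determinant.}
Suppose that $s>0$. Choose a rational basis of covectors that consists of $e$, a basis of $W$, and $k$ more
covectors. By (\ref{lik}) and Step~3, the rows and columns of $M$ that belong to $e$ and $W$ have entries of
nonnegative valuation. Let $\bar M$ be the reduction of $M$ on the span of $e$ and $W$. We claim that $\bar M$ is
nondegenerate. If $F=P$, then $W=0$ and $\bar M=(u_0)$, so the claim holds.

Let $F\neq P$. The reduction of (\ref{quot}) is
\begin{equation}\label{quotbar}
\sum_{i\in S}\pi_i\ip{\beta}{a_i}\,=\,\ip{\beta}{u}\qquad(\beta\in W).
\end{equation}
Apply $\partial/\partial u_j$ to this, with $\beta$ rational. Since $e$ and $\omega$ agree on $S$, we obtain
$\bar M(\beta,c\omega+\xi')=\beta_j$. By linearity this holds for all $\beta\in W$. As $j$ is arbitrary,
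$\bar M$ is nondegenerate on $W$. Equation (\ref{quotbar}) also says that
$\bar M(\omega,\beta)=\ip{\beta}{u}=\bar M(e,\beta)$. So $e-\omega$ is orthogonal to $W$, and
\[
\bar M(e-\omega,e-\omega)\,=\,\bar M(e-\omega,e)\,=\,\ip{e-\omega}{u}\,\neq\,0 .
\]
The claim follows.

Now multiply the last $k$ rows of $M$ by $t^s$ and reduce. The result is block triangular. One diagonal
block is $\bar M$. The other is the restriction of $\sum_{i\in F}\pi_ia_ia_i^\top$ to the last $k$ basis
covectors. This form has rank $k$ by Lemma~\ref{lem:face}, and its radical contains $e$ and $W$.
So the second block is invertible too. We conclude that $\val H(p)=-ks$.

\smallskip
\noindent{\bf Step 5: Summing over the solutions.}
Put $g_j=f_j-(u_j/u_0)f_0$ for $1\leq j\leq d$. Over $\KK$, the common zeros of these forms on $X_A$ are the $V$ points
$q_y=t^{s(y)}(y^{a_1},\dots,y^{a_n})$. Each of these vectors has minimal valuation zero.
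For a variable linear form $g$, the Chow form factors as
\begin{equation}\label{poisson}
R_A(g,g_1,\dots,g_d)\,=\,C\cdot\prod_yg(q_y),\qquad C\in\KK^* .
\end{equation}

The reductions of $g_1,\dots,g_d$ have only finitely many common zeros on $X_A$. Indeed, such a zero $q$ satisfies
$\sum z_iq_ia_i=\lambda u$ for some $\lambda\in\kk$. If $\lambda=0$, then the support of $q$ is $F$, as in Step~2,
and $q$ is unique up to scale by Lemma~\ref{lem:face}. If $\lambda\neq0$, then we may take $\lambda=1$.
In that case $q$ lies in the generic fiber of a map from the $(d+1)$-dimensional cone $Y$ to affine $(d+1)$-space,
and this fiber is finite.

The left side of (\ref{poisson}) therefore reduces to a nonzero polynomial in $g$. So does each factor
$g(q_y)$. Hence $C$ is a unit. Now take $g=f_0$. The left side becomes $E_A(z)$, which has valuation $m_F$
by (\ref{gkz}). On the right side, $f_0(q_y)=t^{s(y)}u_0$. Thus $\sum_ys(y)=m_F$, and $\val N=-k\,m_F$.
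\end{proof}

\begin{proposition}\label{prop:zero}
For every facet $G$ we have $k_G=\kappa_G\Vol(G)$.
\end{proposition}

\begin{proof}
Write $\ell=\ell_G$ and $\kappa=\kappa_G$, and take $t=\ell(u)$. In $\kk$ the vector $z$ is generic, and $u$ is an
independent generic point of the span of $G$. No solution has $s(y)>0$, because a generic $z$ projects into no
$\nabla_{F'}$. The indices with $\val p_i=0$ form a face whose span contains the residue of $u$. This face is $P$ or $G$.

Suppose that it is $P$. If $H(\pi)=0$, then the hyperplane $\ell(u)=0$ is contained in $\nabla$. This contradicts
Proposition~\ref{prop:simple}. So $\val H(p)=0$.

Suppose that it is $G$. Then $w$ is a positive multiple of $\ell$, and
\begin{equation}\label{facet1}
\sum_{i\in G}z_i\eta^{a_i}a_i\,=\,u .
\end{equation}
We record two consequences of (\ref{facet1}). Differentiating it in the directions of the span of $G$ shows that
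$M_G=\sum_{i\in G}\pi_ia_ia_i^\top$ has rank $d$. So its radical is spanned by $\ell$. Next, let $S$ be the set
of indices with $\ell(a_i)=\kappa$, and let $\partial=z_j\,\partial/\partial z_j$ for some $j\in S$. Applying $\partial$ to
(\ref{facet1}) gives $M_G\xi=0$, so that $\xi=c\ell$. Hence
$\partial\sum_{S}\pi_i=\pi_j+c\kappa\sum_S\pi_i$, and this shows that $\sum_S\pi_i\neq0$.

The equation $\sum_ip_i\ell(a_i)=t$ now implies that $w=\ell/\kappa$ and
\begin{equation}\label{facet2}
\kappa\sum_{i\in S}z_i\eta^{a_i}\,=\,1 .
\end{equation}
Extend $\ell$ to a rational basis of covectors. All entries $M(\ell,\beta)$ have valuation at least $1$, and
$M(\ell,\ell)/t$ reduces to $\kappa$. Divide the row of $\ell$ by $t$ and reduce. The result is a block
triangular matrix $J$. Its diagonal blocks are $\kappa$ and the restriction of $M_G$ to a complement of $\ell$.
So $J$ is invertible, and $\val H(p)=1$.

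It remains to count these solutions. Equation (\ref{facet1}) involves only the restriction of the character $\eta$ to
$L_G$. There are $\Vol(G)$ such restrictions, by the remark after Lemma~\ref{lem:finite}. Each of them extends to
$\ZZ^{d+1}$ in a one-parameter family, on which (\ref{facet2}) takes the form $C'\tau^\kappa=1$ with $C'\neq0$.
So the two equations have $\kappa\Vol(G)$ common solutions. They are the reduction of the system obtained from
(\ref{lik}) by substituting $y=t^{\ell/\kappa}\eta$ and dividing the $\ell$-component by $t$. The Jacobian of
that system reduces to $J$. By Hensel's lemma, each of the $\kappa\Vol(G)$ solutions lifts uniquely.
\end{proof}

\section{Vertices of the Newton polytope}

The only unknown left in (\ref{ansatz}) is the monomial $z^\gamma$. We find it with the degeneration that underlies
the polyhedral homotopy of Huber and Sturmfels \cite{HS}. For a $d$-simplex $\sigma$ with vertices among the columns of $A$,
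define linear forms $\lambda_{\sigma,i}$ by $u=\sum_{i\in\sigma}\lambda_{\sigma,i}(u)\,a_i$. For a triangulation $\T$ put
\[
C_\T(u)\,=\,\prod_{\sigma}\Bigl(\Vol(\sigma)^2\prod_{i\in\sigma}\lambda_{\sigma,i}(u)\Bigr)^{\Vol(\sigma)},
\]
where $\sigma$ runs over the $d$-simplices of $\T$.

\begin{proposition}\label{prop:limit}
Suppose that the heights $\nu\in\ZZ^n$ induce the regular triangulation $\T$. Then, for generic $z$ and $u$,
\[
\lim_{t\to0}N(t^{\nu_1}z_1,\dots,t^{\nu_n}z_n,\,u)\,=\,C_\T(u).
\]
\end{proposition}

\begin{proof}
For each $d$-simplex $\sigma$ of $\T$ there is a rational covector $\alpha$ with $\ip{\alpha}{a_i}=\nu_i$ for
$i\in\sigma$ and $\ip{\alpha}{a_i}<\nu_i$ for $i\notin\sigma$. Substitute $y=t^{-\alpha}\eta$. At $t=0$ the
system (\ref{lik}) becomes $z_i\eta^{a_i}=\lambda_{\sigma,i}(u)$ for $i\in\sigma$. This binomial system has
$\Vol(\sigma)$ solutions, all of them simple. They extend to Puiseux series solutions, along which $H(p)$
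tends to $\Vol(\sigma)^2\prod_{i\in\sigma}\lambda_{\sigma,i}(u)$. Different simplices give different
covectors $\alpha$, and their volumes add up to $V$. So we have found all solutions.
\end{proof}

\begin{theorem}[\bf The product formula]\label{thm:product}
With $\Lambda_A$ suitably scaled,
\[
\Lambda_A(z,u)\cdot\prod_G\ell_G(u)^{\kappa_G\Vol(G)}
\,=\,\prod_F\Delta_F(z)^{\,m_F\dim F}\cdot\prod_{y\ \text{\rm solves (\ref{lik})}}H(p).
\]
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:degree}, \ref{thm:polytope} and \ref{thm:product}]
Put $D_A=\prod_F\Delta_F^{\,m_F\dim F}$. By Propositions \ref{prop:pole} and \ref{prop:zero}, equation
(\ref{ansatz}) reads
\[
N\cdot D_A\,=\,z^\gamma\cdot\Lambda_A\cdot\prod_G\ell_G(u)^{\kappa_G\Vol(G)}.
\]
The limit in Proposition~\ref{prop:limit} is finite and nonzero. So a generic $\nu$ has the same minimum on
$\gamma+\N(\Lambda_A)$ as on $\N(D_A)$. These two polytopes are therefore equal. Neither $\Lambda_A$ nor $D_A$ is
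divisible by a variable $z_i$, because the vertices of $P$ have exponent zero in $D_A$. Comparing the minima of the
coordinate functions gives $\gamma=0$. This proves Theorem~\ref{thm:product} and the formula for $\N(\Lambda_A)$.
Taking degrees and using Lemma~\ref{lem:finite} gives Theorem~\ref{thm:degree}.

By (\ref{gkz}), the secondary polytope is $\sum_Fm_F\,\N(\Delta_F)$. The vertices of $P$ contribute only a
translation to this sum. Every other summand occurs in $\N(\Lambda_A)$ with a positive weight. The normal fan of a
Minkowski sum does not depend on such weights, so the two normal fans agree.
\end{proof}

Taking terms of lowest $\nu$-weight in the product formula gives the extreme terms.

\begin{corollary}\label{cor:extreme}
If $\nu$ induces the regular triangulation $\T$, then
\[
{\rm in}_\nu(\Lambda_A)\,=\,{\rm in}_\nu(D_A)\cdot C_\T(u)\Big/\prod_G\ell_G(u)^{\kappa_G\Vol(G)} .
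\]
The coefficient of this monomial is a constant times a product of linear forms, each of which vanishes on a
$(d-1)$-simplex of $\T$.
\end{corollary}

\begin{example}[\bf The $4$-cube]
Here all multiplicities are $1$. The faces of positive dimension with nontrivial discriminant are the cube itself, its $8$
facets and its $24$ squares. Their discriminants are hyperdeterminants of degrees $24$, $4$ and $2$. Thus
\[
b=4\cdot24+3\cdot8\cdot4+2\cdot24\cdot2=288,\qquad h=120-48=72,
\]
in agreement with \cite[Table 2]{GST}. The secondary polytope of the $4$-cube has $87959448$ vertices \cite{PR}
and $80876$ facets \cite{HSYY}. By Theorem~\ref{thm:polytope}, so does $\N(\Lambda_A)$. \qed
\end{example}

\section{Hypersimplices and other singular configurations}

Let $\Sigma(G)$ be the secondary polytope of the facet $G$, normalized with respect to the lattice $\ZZ G$.
By (\ref{gkz}) it equals $\sum_{F\subseteq G}m_{G,F}\,\N(\Delta_F)$. Comparing the weights of each
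$\N(\Delta_F)$ and using Theorem~\ref{thm:polytope}, we find
\begin{equation}\label{mink}
\N(\Lambda_A)+\sum_F\varepsilon_F\,\N(\Delta_F)+\sum_Gm_G\,\Sigma(G)\,=\,d\cdot\Sigma(A).
\end{equation}
This is an identity of support functions. It is an identity of Minkowski sums once we know that $\varepsilon_F\geq0$.

\begin{proof}[Proof of Theorem \ref{thm:defect}]
The coordinate sum on $m_G\Sigma(G)$ is $m_Gd\Vol(G)/i_G=d\kappa_G\Vol(G)$. On $\Sigma(A)$ it is $(d+1)V$.
So the formula for $b$ follows from (\ref{mink}) and the formula for $h$.

We have $\varepsilon_P=0$. Let $F$ be a face of codimension $c\geq1$, and use the notation of (\ref{mult}).
The facets of the cone $K$ are the images $\bar G$ of the cones over the facets $G\supseteq F$.
We apply (\ref{mult}) to $G$ in the lattice $\ZZ G$. Put $j=[L_F:L_F\cap\ZZ G]$. The index in that formula is
$i_F/j$, and the image of $\ZZ G$ has index $i_G/j$ in $L_G/L_F$. Hence
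$m_{G,F}=(i_F/i_G)\Vol(K_-\cap\bar G)$, and
\[
\varepsilon_F\,=\,i_F\Bigl(c\Vol(K_-)-\sum_{G\supseteq F}\kappa_G\Vol(K_-\cap\bar G)\Bigr).
\]

Triangulate the bounded faces of $K_+$ without new vertices, and cone from the origin. This triangulates $K_-$.
Each maximal simplex $\sigma$ has $c$ facets $\tau$ that contain the origin. For each of them, $\Vol(\sigma)$ is
$\Vol(\tau)$ times the lattice height of the opposite vertex. Thus $c\Vol(K_-)$ is the sum of these products over all
pairs $(\sigma,\tau)$. The simplices $\tau$ that lie in $\bar G$ triangulate $K_-\cap\bar G$, and their
heights are at least $\kappa_G$. This shows that $\varepsilon_F\geq0$. Equality holds exactly when there is no
interior $\tau$, so that $K_-$ is a single simplex, and its heights are the numbers $\kappa_G$.

If $X_A$ is smooth, then $P$ is simple and all multiplicities are $1$. So every $\varepsilon_F$ is zero.
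Conversely, suppose that $X_A$ is normal and $b=dh$. A vertex $F$ has $\deg\Delta_F=1$, so $\varepsilon_F=0$.
Use the nonzero vertices of the simplex $K_-$ as a basis. By the condition on the heights, each coordinate of
each $\bar a_i$ is either $0$ or at least $1$. By normality, every lattice point of $K$ is a sum of vectors
$\bar a_i$, and so it has the same property. The half-open parallelepiped on our basis therefore contains no nonzero
lattice point. Hence the basis is a lattice basis, and $X_A$ is smooth in the chart of $F$. These charts cover $X_A$.
\end{proof}

For smooth $X_A$, equation (\ref{mink}) says that the vertices of $\N(\Lambda_A)$ are the vectors
$d\,\varphi_\T-\sum_G\varphi_{\T|G}$. These are the Hurwitz vectors of Ogusu and Sano \cite{OS}, which
describe the weight polytope of the Hurwitz form \cite{San}. The terms $\varepsilon_F\,\N(\Delta_F)$ are the
corrections that the singularities require.

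We now turn to the hypersimplex $\Delta(r,s)$, whose vertices are the vectors in $\{0,1\}^s$ with $r$ ones.
It has dimension $d=s-1$. Its normalized volume $V_{r,s}$ is the Eulerian number that counts the permutations of
$s-1$ letters with $r-1$ descents.

\begin{corollary}
Let $2\leq r\leq s-2$, and put $\varepsilon=2(s-3)\binom{s-4}{r-2}$. The logarithmic $A$-discriminant of
$\Delta(r,s)$ has bidegree $(b,h)$, where
\[
h=s\,(V_{r,s}-V_{r,s-1}-V_{r-1,s-1}),\qquad b=(s-1)\,h-\varepsilon\binom sr .
\]
The vertices of its Newton polytope are the vectors
\[
(s-1)\,\varphi_\T-\sum_G\varphi_{\T|G}-\varepsilon\cdot(1,\dots,1),
\]
where $\T$ runs over the regular triangulations.
\end{corollary}

\begin{proof}
Every edge lies in an octahedral face, so the matroid of $A$ is connected. There are $s$ facets of type
$\Delta(r,s-1)$ and $s$ facets of type $\Delta(r-1,s-1)$, all with $\kappa_G=1$. This gives $h$.

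A face $F$ of positive dimension is obtained by fixing some coordinates, in such a way that the remaining
coordinates of its vertices contain both a $0$ and a $1$. Any single fixed coordinate can then be changed at the
expense of a remaining one. So $i_F=1$, and $K_-$ is a unimodular simplex. Thus $m_F=1$ and $\varepsilon_F=0$.

At a vertex $F$, the region $K_-$ is a pyramid of height one over the product of two simplices, of dimensions
$r-1$ and $s-r-1$. So $m_F=\binom{s-2}{r-1}$. The same formula applies in the facets, and
\[
\varepsilon_F=(s-1)\binom{s-2}{r-1}-r\binom{s-3}{r-2}-(s-r)\binom{s-3}{r-1}=\varepsilon .
\]
The claims now follow from Theorem~\ref{thm:defect} and (\ref{mink}).
\end{proof}

The first values are as follows:
\[
\begin{array}{c|ccccccccc}
(r,s)&(2,4)&(2,5)&(2,6)&(3,6)&(2,7)&(3,7)&(2,8)&(3,8)&(4,8)\\ \hline
b&12&80&330&1080&1092&7980&3192&44352&97272\\
h&8&30&84&264&210&1470&496&6656&14496
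\end{array}
\]

The singularities of these varieties are isolated. In our last example a face of positive dimension has multiplicity two.

\begin{example}[\bf A surface that is singular along a curve]
Let $f=z_1+z_2x_1+z_3x_1^2+z_4x_2^2+z_5x_2^3$. The triangle $P$ has volume $6$, and
$\Delta_P=27z_5^2(4z_1z_3-z_2^2)+16z_3z_4^3$. The horizontal edge has discriminant $z_2^2-4z_1z_3$ and multiplicity $2$.
The vertical edge has discriminant $27z_1z_5^2+4z_4^3$ and multiplicity $1$. The third edge has trivial discriminant,
length $1$, and $\kappa_G=2$. Theorem~\ref{thm:degree} gives
\[
b=2\cdot4+2\cdot2+3=15,\qquad h=18-4-3-2=9 .
\]
The Newton polytope of $\Lambda_A$ is a pentagon, the sum of a triangle and two segments. \qed
\end{example}

\end{document}
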